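# Single-crossing dominance: A short proof that minimum upper bounds exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curello and Sinander (2026) showed that every set of preferences has a minimum upper bound under single-crossing dominance exactly when the order on alternatives has no crowns and no diamonds. This paper gives a short proof that allows for indifference and for arbitrary sets of alternatives and of preferences. The proof never computes the bound. It lists the comparisons imposed by the given preferences and by their upper bounds, and shows that any inconsistent cycle of such comparisons can be shortened.

## 1 Introduction

Economists often rank preferences by how strongly they favour 'high' alternatives, such as larger actions or safer prospects. *Single-crossing dominance* formalises such rankings (Milgrom and Shannon, 1994). Given a set of preferences, one may ask whether there is a least preference that dominates them all. The *existence theorem* of Curello and Sinander (2026) identifies the orders on alternatives for which the answer is always yes.

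This paper proves that theorem in full by a shorter argument. The only outside result used is Szpilrajn's theorem that partial orders extend to total orders.

### 1.1 Overview of the theory

Fix a non-empty set $\mathcal X$ of alternatives and a partial order $\unrhd$ on it, with strict part $\rhd$. Let $\mathcal P$ denote the set of *preferences*, meaning complete and transitive relations on $\mathcal X$. The words 'comparable', 'larger' and 'between' always refer to $\unrhd$. In particular, $z$ lies *between* $x$ and $y$ iff $x\rhd z\rhd y$ or $y\rhd z\rhd x$.

**Definition 1.** A preference $\succeq'$ *(single-crossing) dominates* a preference $\succeq$ iff, whenever $x\rhd y$,

$$x\succeq y\ \text{ implies }\ x\succeq' y,\qquad\text{and}\qquad x\succ y\ \text{ implies }\ x\succ' y .$$

An *upper bound* of $P\subseteq\mathcal P$ is a preference that dominates every member of $P$. It is a *minimum* upper bound iff every upper bound of $P$ dominates it.

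The idea is to treat $P$ and its set $U$ of upper bounds symmetrically. A minimum upper bound must prefer a larger alternative to a smaller one whenever some member of $P$ does, and a smaller to a larger whenever some member of $U$ does. So each requirement is witnessed by *one* preference, which is already known to be complete and transitive.

Suppose that these requirements form an inconsistent cycle. In the absence of crowns and diamonds, some alternative $z$ on the cycle lies between the two ends of one of its steps. The preference witnessing that step has to rank $z$ somewhere, and every possible ranking yields a shorter inconsistent cycle. So there is no such cycle, and the requirements can all be met.

### 1.2 Related literature

Curello and Sinander (2026) first characterise minimum upper bounds by means of '$P$-chains', a form of transitive closure. They verify in six cases that the resulting relation is weakly transitive, deduce Suzumura consistency by induction, and then extend the relation to a preference. The proof below needs neither $P$-chains nor the characterisation, and one shortening step replaces the six cases and the induction. From their paper I retain the final appeal to an extension theorem (Richter, 1966), the use of a shortest weak cycle to find a crown, and the rotated rankings used for necessity.

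For a finite, totally ordered $\mathcal X$ and no indifference, the result is the classical lattice property of the weak order on permutations (Guilbaud and Rosenstiehl, 1963; Yanagimoto and Okamoto, 1969). The closest work in combinatorics is by Pilaud (2024). He proves that the acyclic reorientations of a finite acyclic digraph form a lattice iff every induced subgraph has a forest as its transitive reduction. This corresponds to finite $\mathcal X$ without indifference. One of his sufficiency proofs identifies acyclic reorientations with biclosed sets of arcs and computes joins as transitive closures; the other uses convex doublings. Lemma 1 below adapts his necessity argument, which he traces to Björner, Edelman and Ziegler (1990).

Lemma 2 says that crown- and diamond-free orders satisfy Pilaud's forest condition. Links of this kind are known (see Ball, Pultr and Sichler, 2006), and shortening a minimal cycle is a standard device. What I add is to run that device on the comparisons made by $P$ and $U$ themselves, so that no closure has to be formed or analysed.

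Transitive closures also underlie two neighbouring results. Santocanale and Wehrung (2014) use diamond-freeness to obtain a lattice of clopen relations. Dziewulski and Woźny (2026) construct least upper bounds when the reference relation is complete and transitive, a setting that overlaps with this one when $\unrhd$ is a total order.

## 2 Theory

This section restates the definition of a minimum upper bound (§2.1) and then proves the existence theorem (§2.2). Appendix B recovers Curello and Sinander's characterisation and uniqueness results, which the main argument does not use.

### 2.1 Characterisation of minimum upper bounds

Fix $P\subseteq\mathcal P$, and let $U$ be the set of all its upper bounds.

**Definition 2.** Let $x,y$ be distinct and comparable. The *jury* of the ordered pair $(x,y)$ is $P$ if $x\rhd y$, and is $U$ if $y\rhd x$. There is an *arrow* $x\to y$ iff $x\succeq y$ for some $\succeq$ in the jury. The arrow is *strict*, written $x\Rightarrow y$, iff $x\succ y$ for some $\succeq$ in the jury. It is *downward* if $x\rhd y$, and *upward* otherwise.

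A preference $\succeq$ *obeys* an arrow $x\to y$ iff $x\succeq y$, with $x\succ y$ in case the arrow is strict. By construction, every arrow is obeyed by some member of its jury. Call such a member a *witness* of the arrow.

**Observation 1.** A preference $\succeq^\star$ is an upper bound of $P$ iff it obeys all downward arrows. It is a minimum upper bound iff it obeys all arrows.

*Proof.* The first claim restates Definition 1. For the second, take contrapositives in Definition 1. Since preferences are complete, $\succeq'$ dominates $\succeq^\star$ iff, whenever $y\rhd x$,

$$x\succ' y\ \text{ implies }\ x\succ^\star y,\qquad\text{and}\qquad x\succeq' y\ \text{ implies }\ x\succeq^\star y .$$

This holds for every ${\succeq'}\in U$ iff $\succeq^\star$ obeys all upward arrows. ∎

A *circuit* is a closed sequence of arrows $x_1\to\cdots\to x_K\to x_1$. It is *bad* iff at least one of its arrows is strict. No preference obeys every arrow of a bad circuit. Conversely, if there is no bad circuit, then some preference obeys all arrows: this is Richter's theorem, proved in Appendix A. Hence:

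**Observation 2.** $P$ has a minimum upper bound iff there is no bad circuit.

### 2.2 Existence of minimum upper bounds

Crowns and diamonds give rise to bad circuits (§2.2.1). In their absence, cycles have a betweenness property (§2.2.2) that rules bad circuits out (§2.2.3).

#### 2.2.1 Crowns and diamonds

Indices of a sequence $(x_1,\dots,x_K)$ are read modulo $K$, and the terms $x_k,x_{k+1}$ are called *adjacent*.

**Definition 3.** A *crown* is a sequence $(x_1,\dots,x_K)$, with $K\ge4$ even, such that

$$x_1\rhd x_2\lhd x_3\rhd\cdots\lhd x_{K-1}\rhd x_K\lhd x_1$$

and non-adjacent terms are incomparable. A *diamond* consists of alternatives $a\rhd b\rhd d$ and $a\rhd c\rhd d$ with $b,c$ incomparable. The order $\unrhd$ is *crown- and diamond-free* iff it contains neither.

**Lemma 1 (necessity).** If $\unrhd$ contains a crown or a diamond, then some pair of preferences has no minimum upper bound.

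*Proof.* Let $(x_1,\dots,x_K)$ be the crown, or the diamond listed as $(a,b,d,c)$. Call $k$ a *descent* if $x_k\rhd x_{k+1}$, and an *ascent* otherwise. There are at least two of each. Let $\succeq_k$ be the preference with

$$x_{k+1}\succ_k x_{k+2}\succ_k\cdots\succ_k x_{k+K}=x_k$$

under which all remaining alternatives are tied strictly below $x_k$. Thus $x_\ell\succ_k x_{\ell+1}$ iff $\ell\ne k$.

If $i$ is a descent and $j$ an ascent, then $\succeq_j$ dominates $\succeq_i$. Indeed, the only comparable pairs on which they can disagree are $\{x_i,x_{i+1}\}$, $\{x_j,x_{j+1}\}$ and, for the diamond, $\{a,d\}$. In each of these, $\succeq_j$ strictly prefers the larger alternative. (For the diamond, $\succeq_j$ is the ranking $c,a,b,d$ or $a,b,d,c$.)

Let $P=\{\succeq_i,\succeq_{i'}\}$ for two distinct descents $i,i'$. Then $U$ contains $\succeq_j$ for every ascent $j$. So for each $k$, the jury of $(x_k,x_{k+1})$ contains at least two of $\succeq_1,\dots,\succeq_K$. One of these differs from $\succeq_k$, and so $x_k\Rightarrow x_{k+1}$. These arrows form a bad circuit, and Observation 2 applies. ∎

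#### 2.2.2 Weak cycles

A *weak cycle* is a sequence of $K\ge3$ distinct alternatives in which adjacent terms are comparable.

**Lemma 2 (betweenness).** If $\unrhd$ is crown- and diamond-free, then in every weak cycle, some term lies between two adjacent terms.

*Proof.* Take a shortest counter-example, of length $K$. Call two comparable terms *close* iff no term lies between them. Adjacent terms are close by hypothesis. Conversely, close terms are adjacent, since otherwise the stretch of the cycle from one to the other would be a shorter counter-example.

Suppose that no three terms are totally ordered. Then all comparable terms are close, hence adjacent. Moreover, each term is larger than both of its neighbours or smaller than both. So $K$ is even and the cycle, read from a suitable starting point, is a crown.

Otherwise, let $a\rhd b\rhd d$ be consecutive members of a largest totally ordered set of terms. Then $b$ is close to both $a$ and $d$, so these are its neighbours in the cycle. They are not close to each other, so $K\ge4$. Deleting $b$ therefore leaves a shorter weak cycle, whose only new adjacent pair is $\{a,d\}$. This cycle is not a counter-example, so $a\rhd c\rhd d$ for some term $c\ne b$. Since $b$ is close to $a$ and to $d$, neither $c\rhd b$ nor $b\rhd c$ is possible. Thus $a,b,c,d$ form a diamond. ∎

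#### 2.2.3 The existence theorem

**Existence theorem** (Curello and Sinander, 2026)**.** These three statements are equivalent:

1. Each set $P\subseteq\mathcal P$ has a minimum upper bound.
2. Each two-element set $P\subseteq\mathcal P$ has a minimum upper bound.
3. The order $\unrhd$ is crown- and diamond-free.

Clearly (1) implies (2), and (2) implies (3) by Lemma 1.

*Proof that (3) implies (1).* Fix $P\subseteq\mathcal P$. By Observation 2, it suffices to rule out bad circuits. Suppose that there is one, and take a shortest. Its terms are distinct, since a repeated term would split it into two shorter circuits, one of them bad.

The circuit has at least two arrows, because arrows join distinct alternatives. If it had exactly two, one would be upward and the other downward. A witness of the upward arrow is an upper bound of $P$, so would obey both, which is impossible.

The terms therefore form a weak cycle. By Lemma 2, some term $z$ lies between the ends of some arrow $x\to y$ of the circuit. Write the circuit as

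$$x\to y\leadsto z\leadsto x,$$

where each $\leadsto$ stands for one or more arrows. Let $\succeq$ be a witness of $x\to y$. Because $z$ lies between $x$ and $y$, *the pairs $(x,z)$ and $(z,y)$ have the same jury as $(x,y)$*, and this jury contains $\succeq$.

If $x\succ z$, then $x\Rightarrow z\leadsto x$ is a shorter bad circuit. If $z\succ y$, then $z\Rightarrow y\leadsto z$ is one.

Otherwise $y\succeq z\succeq x\succeq y$, so $\succeq$ is indifferent among all three. Then both

$$x\to z\leadsto x\qquad\text{and}\qquad z\to y\leadsto z$$

are shorter circuits. Together they contain every arrow of the original except $x\to y$, which is not strict since its witness is indifferent. So one of them is bad.

In each case, minimality is contradicted. ∎

## Appendices

### A Extension theorems

**Szpilrajn's theorem** (1930)**.** Every partial order is contained in a total order on the same set. The total order may be chosen to rank any one given incomparable pair in either direction.

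The following consequence, due to Richter (1966), was used for Observation 2.

**Richter's theorem.** If there is no bad circuit, then some preference obeys all arrows.

*Proof.* Write $x\mathrel R y$ iff a sequence of zero or more arrows leads from $x$ to $y$. This relation is reflexive and transitive, so it partially orders the classes of mutually reachable alternatives. Extend that partial order to a total order, and let $\succeq$ rank alternatives by their classes.

If $x\to y$, then $x\mathrel R y$, so $x\succeq y$. If $x\Rightarrow y$, then $y\mathrel R x$ fails, as there is no bad circuit. The two classes then differ, so $x\succ y$. ∎

### B The characterisation and uniqueness results

Both results in this appendix are due to Curello and Sinander (2026).

A *$P$-chain* from $x$ to $y$ is a sequence $x=w_1\unrhd\cdots\unrhd w_K=y$, with $K\ge1$, such that for each $k<K$, some member of $P$ weakly prefers $w_k$ to $w_{k+1}$. It is *strict* iff for some $k<K$, some member of $P$ strictly prefers $w_k$ to $w_{k+1}$.

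**Characterisation theorem.** A preference $\succeq^\star$ is a minimum upper bound of $P$ iff the following hold whenever $x\unrhd y$:

- $x\succeq^\star y$ exactly when there is a $P$-chain from $x$ to $y$;
- $x\succ^\star y$ exactly when there is a strict $P$-chain from $x$ to $y$.

*Proof.* By transitivity, every upper bound (strictly) prefers the start of a (strict) $P$-chain to its end. If $\succeq^\star$ satisfies the two conditions, then it is therefore dominated by every upper bound. It is itself an upper bound, as two-term chains show.

Conversely, let $\succeq^\star$ be a minimum upper bound, and fix $x$. It remains to produce the chains. Sort the alternatives $y$ into three tiers:

- *top*, if there is no $P$-chain from $x$ to $y$;
- *middle*, if there is a $P$-chain from $x$ to $y$, but no strict one;
- *bottom*, if there is a strict one.

Note that $x$ is in the middle tier. Let $\succeq'$ rank higher tiers strictly above lower ones, agree with $\succeq^\star$ within the top tier and within the bottom tier, and be indifferent within the middle tier.

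Since a chain can be prolonged by a downward arrow, no downward arrow leads to a higher tier, and no strict one stays within the middle tier. Hence $\succeq'$ obeys all downward arrows. It is thus an upper bound, and so dominates $\succeq^\star$.

Now let $x\unrhd y$. If $x\succeq^\star y$, then $x\succeq' y$, so $y$ is not in the top tier. If $x\succ^\star y$, then $x\succ' y$, so $y$ is in the bottom tier. ∎

The last proof is the original one, included for completeness.

**Uniqueness proposition.** If $\unrhd$ is complete, then each set of preferences has exactly one minimum upper bound. Otherwise, some set has more than one.

*Proof.* A complete order has no crowns or diamonds, so minimum upper bounds exist. Any two of them dominate each other, so they agree on all comparable pairs and hence coincide.

If instead $x,y$ are incomparable, Szpilrajn's theorem gives two total orders that contain $\unrhd$ and rank $x,y$ oppositely. Each dominates every preference, so each is a minimum upper bound of $\mathcal P$. ∎
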